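\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BV}{\mathsf{BV}}
\newcommand{\MLL}{\mathsf{MLL}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\un}{\mathbb{I}}
\newcommand{\seq}{\mathbin{\triangleleft}}
\newcommand{\aid}{\mathsf{ai}{\downarrow}}
\newcommand{\qd}{\mathsf{q}{\downarrow}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\Cube}{\mathsf{Cube}}
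\newcommand{\Run}{\mathbf{Run}}
\newcommand{\Chu}{\mathsf{Chu}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\title{Correctness and Proof Identity in BV are Intractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atomic flows have been proposed as a notion of proof identity for the logic $\BV$ and as a step towards proof nets for it. It was left open whether they have a correctness criterion, and whether $\BV$-categories have a coherence theorem. We show that it is $\NP$-complete to decide whether an atomic flow comes from a $\BV$-proof, even if the flow is known to be a proof net of pomset logic, and that it is $\PSPACE$-hard to decide whether two $\BV$-proofs are equal in all $\BV$-categories. We then show that adding structure to the flows cannot help. Unless the polynomial hierarchy collapses, no representation of $\BV$-proofs that respects the categorical equations can be both computed and sequentialized in polynomial time.
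\end{abstract}

\section{Introduction}

Guglielmi's logic $\BV$~\cite{Gug} and Retor\'e's \emph{pomset logic}~\cite{Ret} both add to multiplicative linear logic ($\MLL$) with mix a connective $\seq$ for sequential composition. The first is defined by a deep inference proof system and the second by proof nets. For two decades they were expected to be the same logic, so that the nets of one would serve for the other. Nguy\^en and Stra\ss burger~\cite{NS} refuted this, which left $\BV$ without proof nets.

Acclavio, Stra\ss burger and Zamdzhiev~\cite{ASZ} have recently supplied one half of what is needed. They map each $\BV$-proof to an \emph{atomic flow}, which for a cut-free proof is its set of axiom links, and they show that cut elimination acts on flows by yanking. The missing half is a \emph{correctness criterion} that recognizes the flows of actual proofs. They ask whether there is one. They also ask for a coherence theorem for the $\BV$-categories of~\cite{BPS,HW}, that is, a description of the proofs that are equal in all of them.

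The first question already appears in~\cite{NS} in a precise form: what is the complexity of provability for \emph{balanced} formulas, in which the axiom links are fixed in advance? Provability in $\BV$ is known to be $\NP$-complete~\cite{Kah}, but this hardness is inherited from $\MLL$ with mix, where it comes entirely from the choice of the links. For fixed links, the problem is in $\Ptime$ for $\MLL$ with mix and $\coNP$-complete for pomset logic~\cite{NS}. For $\BV$ it remained open. As an alternative to a criterion on the links alone, \cite{NS} suggests proof nets that carry extra structure, such as an order on the links.

We show that none of these goals can be reached efficiently, under the usual assumptions of complexity theory. There are three main results.
\begin{enumerate}
\item Correctness of atomic flows, or equivalently provability of balanced formulas in $\BV$, is $\NP$-complete (Theorem~\ref{thm:np}). This remains so for flows that satisfy the criterion of pomset logic. Hence there is no criterion by switchings or forbidden cycles, in the style of~\cite{DR,Ret}, unless $\NP=\coNP$.
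\item Equality of two $\BV$-proofs in all $\BV$-categories is $\PSPACE$-hard, even for cut-free proofs with the same atomic flow (Theorem~\ref{thm:pspace}). Hence no coherence theorem yields a polynomial-time test for commutativity of diagrams, unless $\Ptime=\PSPACE$.
\item Suppose that some representation of $\BV$-proofs identifies at least the proofs that are equal in all $\BV$-categories, and can be computed and sequentialized in polynomial time. Then $\NP\subseteq\Ptime/\mathrm{poly}$ (Theorem~\ref{thm:nonets}). This covers nets with arbitrary extra structure, and every notion of proof identity that contains the categorical one.
\end{enumerate}
The closest precedent is the theorem of Heijltjes and Houston~\cite{HH} that proof equivalence in $\MLL$ with units is $\PSPACE$-complete, and we follow them in reducing from a reconfiguration problem. Their hardness comes from the unit $\bot$, and this source disappears in $\BV$, where the units are identified. Ours comes from the fact that $\parr$ and $\seq$ only describe series-parallel orders. The smallest order that is not series-parallel has three minimal series-parallel extensions inside a given linear order, and we use them as the three literals of a clause. All three results follow from this one encoding.

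\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} collects the facts about $\BV$ that we need. Section~\ref{sec:encoding} defines the encoding, and Section~\ref{sec:np} proves $\NP$-completeness by elementary means. In Section~\ref{sec:equal} we give a sufficient condition for equality of the resulting proofs, and in Section~\ref{sec:model} we build a $\BV$-category which shows that it is necessary. Section~\ref{sec:nonets} treats arbitrary notions of proof net.

\section{Preliminaries on BV}\label{sec:prelim}

A \defn{literal} is an atom $a$ or its dual $\bar a$, where $\bar{\bar a}=a$. We call $a$ and $\bar a$ the literals \emph{of} $a$. \defn{Formulas} are built from literals and the unit $\un$ with the connectives $\parr$, $\seq$ and $\otimes$. The congruence $\equiv$ makes all three connectives associative with unit $\un$, and makes $\parr$ and $\otimes$ commutative. The rules of $\BV$ are $\equiv$ and
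\[
\aid\,\frac{\un}{a\parr\bar a}
\qquad\quad
\sw\,\frac{A\otimes(B\parr C)}{(A\otimes B)\parr C}
\qquad\quad
\qd\,\frac{(A\parr B)\seq(C\parr D)}{(A\seq C)\parr(B\seq D)}
\]
A \defn{derivation} is a sequence of formulas, called its \defn{lines}, each obtained from the one above by applying a rule to a subformula. A derivation in the open deduction syntax of~\cite{ASZ} can be put in this form in polynomial time. A \defn{proof} is a derivation whose top line is $\un$. In particular, all our proofs are cut-free.

A \defn{linking} on a formula partitions its literal occurrences into dual pairs. Every proof induces a linking on its conclusion, which pairs the occurrences created by the same instance of $\aid$. For proofs in the above sense this linking is the \defn{atomic flow}~\cite[Section~8]{ASZ}. A linking is \defn{correct} if some proof induces it. A formula is \defn{balanced} if each of its atoms occurs exactly once positively and once negatively. By giving each link its own atom, we see that correctness of linkings and provability of balanced formulas are the same problem.

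We analyse proofs through their \emph{relation webs}~\cite{Gug}. For distinct literals $u,v$ of a balanced formula and a connective $\odot$, we say that $u\odot v$ \defn{holds} if the smallest subformula containing both has main connective $\odot$. For $\seq$ we also require that $u$ is on the left. These relations are invariant under $\equiv$, and the relation $\seq$ is transitive.

In the next three lemmas, $\Phi$ is a proof of a balanced formula. Then all lines of $\Phi$ are balanced, and each atom is created by exactly one instance of $\aid$.

\begin{lemma}\label{lem:web}
The following hold.
\begin{enumerate}
\item[(W1)] If $u\seq v$ or $u\otimes v$ holds in a line, then it holds in every higher line that contains $u$ and~$v$.
\item[(W2)] In the line where $a$ is created, every other literal has the same relation to $a$ as to $\bar a$. In every line containing them, $a\parr\bar a$ holds.
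\item[(W3)] For every set $Z$ of at least two literals of a line, there are a connective $\odot$ and a partition of $Z$ into nonempty sets $L,U$ such that $u\odot v$ holds for all $u\in L$ and $v\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Read upwards, $\sw$ only changes relations from $\parr$ to $\otimes$, and $\qd$ only changes relations from $\parr$ to $\seq$. The other rules change none. This gives (W1). The first part of (W2) holds because $a\parr\bar a$ is a subformula of that line, and the second follows with (W1). For (W3), take the main connective of the smallest subformula containing $Z$.
\end{proof}

For atoms $a,b$ we write $a\prec b$ if $u\seq v$ holds in some line of $\Phi$, for some literal $u$ of $a$ and some literal $v$ of $b$.

\begin{lemma}\label{lem:acyclic}
The relation $\prec$ is acyclic.
\end{lemma}
\begin{proof}
Going down $\Phi$, we maintain a strict linear order on the atoms of the current line that contains all instances of $\prec$ seen so far. By (W1), new instances arise only when an atom $a$ is created, and they involve $a$. If $u\seq a$ and $a\seq v$ hold in that line, then $u\seq v$ already holds in the line above. So the atom of $u$ precedes the atom of $v$. Hence we can insert $a$ after all such $u$ and before all such $v$. By (W2) this also accounts for $\bar a$.
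\end{proof}

\begin{lemma}\label{lem:dual}
If $u\otimes v$ holds in the conclusion of $\Phi$, then $\bar u\seq\bar v$ holds in no line of $\Phi$.
\end{lemma}
\begin{proof}
Otherwise, by (W1), both relations hold in the highest line that contains all four literals. One of the two atoms is created in this line. If it is the atom of $u$, then (W2) gives $u\otimes v$, $u\seq\bar v$ and $v\parr\bar v$. If it is the atom of $v$, we get $u\otimes v$, $\bar u\seq v$ and $u\parr\bar u$. In both cases three literals are related by three different connectives, which contradicts (W3).
\end{proof}

To construct proofs we use series-parallel orders. An \defn{expression} is built from pairwise distinct letters and $\un$ with $\parr$ and $\seq$. The relation $\seq$ is a strict partial order on its letters, and this ordered set determines the expression up to $\equiv$. We write $E\sqsubseteq E'$ if $E$ and $E'$ have the same letters and the order of $E$ is contained in that of $E'$. The next lemma is due to Bechet, de~Groote and Retor\'e~\cite{BGR}. Appendix~\ref{app:coherence} contains a proof.

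\begin{lemma}\label{lem:sp}
If $E\sqsubseteq E'$, then one can compute in polynomial time a derivation with premise $E'$ and conclusion $E$ that uses only $\qd$ and $\equiv$.
\end{lemma}

\section{Clauses as Formulas}\label{sec:encoding}

Let $\varphi$ be a 3-CNF with variables $v_1,\dots,v_n$ and clauses numbered $1,\dots,m$. We always assume that each clause mentions exactly three distinct variables, listed by increasing index. An \defn{occurrence} is a pair $(j,r)$ with $r\in\{1,2,3\}$. It stands for the $r$-th entry of clause $j$, so it has a variable and a sign. A \defn{solution} is a satisfying assignment.

Clause $j$ receives ten atoms $k^j_1,k^j_2,k^j_3$, $x^j_1,x^j_2,x^j_3$ and $y^j_0,y^j_1,y^j_2,y^j_3$. We omit the superscript $j$ when it is clear, also under $\bigparr_j$. For $r\in\{1,2,3\}$ let
\[
M_r=y_{r-1}\parr x_r
\qquad\text{and}\qquad
T_r=M_r\otimes k_r .
\]
Let $\mathsf X_i^+$ be the par of the literals $\bar x^j_r$ over all positive occurrences $(j,r)$ of $v_i$, and let $\mathsf X_i^-$ be the same for the negative occurrences. An empty par is $\un$. Define $\mathsf Y_i^+$ and $\mathsf Y_i^-$ in the same way from the literals $\bar y^j_r$.

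\begin{definition}\label{def:F}
The balanced formula $F_\varphi$ is $V\parr\bigparr_j(P^j\parr R^j)$, where
\begin{align*}
P^j&=(T_1\parr T_2)\seq y_3,
&W_i&=(\mathsf Y_i^+\seq\mathsf X_i^-)\parr(\mathsf Y_i^-\seq\mathsf X_i^+),\\
R^j&=\bar k_1\seq T_3,
&W&=W_1\seq\dots\seq W_n,\\
V&=\textstyle\bigl(\bigparr_j\bar y_0\bigr)\seq\bigl(W\parr\bigparr_j(\bar k_2\parr\bar k_3)\bigr).
\end{align*}
\end{definition}

The idea is as follows. To remove the link $k_1$ during proof search, we put $T_1$ and $\bar k_1$ side by side. The four pieces $z_1=T_1\parr\bar k_1$, $z_2=T_2$, $z_3=T_3$ and $z_4=y_3$ then inherit the order
\[
z_1<z_3,\qquad z_1<z_4,\qquad z_2<z_4 .
\]
This order has the shape of an $\mathsf N$, and no expression describes it. It can be repaired by adding $z_r<z_{r+1}$ for some $r$. This puts $x_r$ before $y_r$, which we read as choosing the $r$-th entry of the clause. The formula $W_i$ forbids opposite choices for $v_i$.

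\begin{definition}
A \defn{selection} is a set $S$ of occurrences that meets every clause and does not contain a positive and a negative occurrence of the same variable. We write $\Cube(S)$ for the set of assignments that make all occurrences in $S$ true. For a solution $\sigma$, we write $S_\sigma$ for the selection of all occurrences that are true under $\sigma$.
\end{definition}

Note that $\Cube(S)$ is a nonempty subcube of $\{0,1\}^n$ that consists of solutions.

Pomset logic does not see any of these choices. An \defn{alternating cycle} in a balanced formula is a cyclic sequence of literals $u_1,w_1,\dots,u_p,w_p$ such that, for all $i$ modulo $p$, we have $u_{i+1}=\bar w_i$ and one of $u_i\seq w_i$ and $u_i\otimes w_i$ holds. A balanced formula is a proof net of pomset logic if it has no alternating cycle that is elementary and chordless (see~\cite{NS}).

\begin{proposition}\label{prop:pomset}
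For every $\varphi$, the formula $F_\varphi$ has no alternating cycle at all. In particular, it is a proof net of pomset logic.
\end{proposition}
\begin{proof}
We assign a number $d(u)$ to every literal. Both literals of $y^j_0$ get $0$. If $(j,r)$ is an occurrence of $v_i$, both literals of $y^j_r$ get $2i-1$ and both literals of $x^j_r$ get $2i$. Finally, $d(k_r)=d(y_{r-1})$ and $d(\bar k_r)=d(x_r)$. Then $u\otimes w$ implies $d(u)\le d(\bar w)$. Moreover $u\seq w$ implies $d(u)<d(\bar w)$. This follows from $d(x_2)<d(y_3)$ in $P^j$ and from $d(x_1)<d(y_2)$ in $R^j$, and it is immediate in $V$. So an alternating cycle can only use $\otimes$. But one of $w_i$ and $\bar w_i$ is a negated atom, and these occur in no tensor.
\end{proof}

\section{Correctness is NP-complete. Even for Pomset Proof Nets.}\label{sec:np}

For a proof $\Phi$ of $F_\varphi$, let $\Sel(\Phi)$ be the set of occurrences $(j,r)$ with $x^j_r\prec y^j_r$. The following lemma is the core of the paper. It assumes nothing about the shape of $\Phi$.

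\begin{lemma}\label{lem:extract}
For every proof $\Phi$ of $F_\varphi$, the set $\Sel(\Phi)$ is a selection. In particular, a solution of $\varphi$ can be computed from $\Phi$ in polynomial time.
\end{lemma}
\begin{proof}
Suppose that $\Sel(\Phi)$ contains a positive and a negative occurrence of $v_i$, with atoms $x,y$ and $x',y'$. The formula $W_i$ gives $y\prec x'$ and $y'\prec x$. So $x\prec y\prec x'\prec y'\prec x$, which contradicts Lemma~\ref{lem:acyclic}.

Now fix a clause $j$. Divide the twenty literals of its ten atoms into three \emph{parts}, according to whether they lie in $P^j$, $R^j$ or $V$:
\begin{gather*}
\{y_0,x_1,k_1,y_1,x_2,k_2,y_3\},\qquad\{\bar k_1,y_2,x_3,k_3\},\\
\{\bar y_0,\bar k_2,\bar k_3,\bar x_1,\bar y_1,\bar x_2,\bar y_2,\bar x_3,\bar y_3\}.
\end{gather*}
The two literals of each atom lie in different parts. Each part is connected by the relation $\seq$ of $F_\varphi$, because one of its members ($y_3$, $\bar k_1$ and $\bar y_0$, respectively) is related by $\seq$ to all the others.

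Consider the lowest line of $\Phi$ in which one of the ten atoms is created, and call this atom $a$. The line contains all twenty literals, and by (W1) it retains the relations $\seq$ and $\otimes$ that they have in $F_\varphi$. Let $Z$ be the union of the two parts containing $a$ and $\bar a$. Let $L$, $U$ and $\odot$ be given by (W3) for $Z$ in this line.

We claim that $\odot$ is $\seq$. Otherwise each of the two parts lies on one side, by connectedness, so $L$ and $U$ are these two parts. Since $a\parr\bar a$ holds, $\odot$ is $\parr$. But $a$ is related by $\seq$ to some literal of its own part, and by (W2) so is $\bar a$. This is a contradiction.

Since $Z$ omits only one part, each of the ten atoms has a literal in $Z$. If it has two, they are on the same side, by (W2). So every atom has a well-defined side, $L$ or $U$. Next, $k_r$ is on the same side as each $t\in\{y_{r-1},x_r\}$. If the literals of $T_r$ are in $Z$, this is because $k_r\otimes t$ holds. If they are in the omitted part, then $\bar k_r$ and $\bar t$ are both in $Z$, and by Lemma~\ref{lem:dual} they are not related by $\seq$ in either direction. Therefore each of the four groups
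\[
G_1=\{y_0,x_1,k_1\},\quad G_2=\{y_1,x_2,k_2\},\quad G_3=\{y_2,x_3,k_3\},\quad G_4=\{y_3\}
\]
lies on one side. Both sides are nonempty, so $G_r$ and $G_{r+1}$ are on different sides for some $r$. If $G_{r+1}$ were on side $L$, we would have $y_r\prec y_{r-1}$. This contradicts Lemma~\ref{lem:acyclic}, because $\bar y_{r-1}\seq\bar y_r$ holds in $V$. Hence $G_r$ is on side $L$ and $G_{r+1}$ on side $U$, which gives $x_r\prec y_r$.
\end{proof}

For the converse we use proofs of a special shape, which we need again later. The \defn{cells} of $\varphi$ are the formulas $T^j_r$, the literals $\bar k^j_r$, and the literals $t$ and $\bar t$, where $t$ ranges over the atoms $x^j_r$ and $y^j_r$. A \defn{state} is an expression, taken modulo $\equiv$, whose letters are cells no two of which contain the same literal. For example, $F_\varphi$ and $\un$ are states.

\begin{definition}
A \defn{run} is a finite sequence of steps between states, of the following two kinds.
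\begin{itemize}
\item A \defn{tightening} is a step $X\to X'$ with $X\sqsubseteq X'$.
\item A \defn{firing} is a step $E[T_r\parr\bar k_r]\to E[M_r]$ or $E[t\parr\bar t]\to E[\un]$, where $E[\ ]$ is an expression with a hole. We say that it fires $k_r$ or $t$, respectively.
\end{itemize}
\end{definition}

A run $\rho$ from $X$ to $Y$ gives a derivation $\Phi_\rho$ with premise $Y$ and conclusion $X$. For a tightening we use Lemma~\ref{lem:sp}, for the firing of $t$ we use $\aid$, and for the firing of $k_r$ we use
\begin{equation}\label{eq:unlock}
M_r\;\equiv\;M_r\otimes\un\;\xrightarrow{\ \aid\ }\;M_r\otimes(k_r\parr\bar k_r)\;\xrightarrow{\ \sw\ }\;T_r\parr\bar k_r .
\end{equation}

For a nonempty set $D\subseteq\{1,2,3\}$, order four letters by letting $z_p<z_{p'}$ if $p'\ge p+2$, or if $p'=p+1$ and $p\in D$. This is the order of an expression $N_D(z_1,z_2,z_3,z_4)$:
\begin{align*}
N_{\{1\}}&=z_1\seq((z_2\seq z_4)\parr z_3), & N_{\{1,2\}}&=z_1\seq z_2\seq(z_3\parr z_4),\\
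N_{\{2\}}&=(z_1\parr z_2)\seq(z_3\parr z_4), & N_{\{1,3\}}&=z_1\seq(z_2\parr z_3)\seq z_4,\\
N_{\{3\}}&=((z_1\seq z_3)\parr z_2)\seq z_4, & N_{\{2,3\}}&=(z_1\parr z_2)\seq z_3\seq z_4,
\end{align*}
and $N_{\{1,2,3\}}=z_1\seq z_2\seq z_3\seq z_4$. Let $S$ be a selection and put $S_j=\{r\mid(j,r)\in S\}$. Let $\lambda=(t_1,\dots,t_{6m})$ be a linear order on the atoms $x^j_r,y^j_r$ with $r\ge1$. We define the states
\begin{align*}
A_1(S)&=\textstyle V\parr\bigparr_jN_{S_j}(T_1\parr\bar k_1,\ T_2,\ T_3,\ y_3),\\
B_1(S)&=\textstyle V\parr\bigparr_jN_{S_j}(y_0\parr x_1,\ T_2,\ T_3,\ y_3),\\
A_2(S)&=\textstyle\bigl(\bigparr_j(y_0\parr\bar y_0)\bigr)\seq\bigl(W\parr\bigparr_jN_{S_j}(x_1,\ T_2\parr\bar k_2,\ T_3\parr\bar k_3,\ y_3)\bigr),\\
B_2(S)&=\textstyle W\parr\bigparr_jN_{S_j}(x_1,\ y_1\parr x_2,\ y_2\parr x_3,\ y_3),\\
A_3(\lambda)&=(t_1\parr\bar t_1)\seq\dots\seq(t_{6m}\parr\bar t_{6m}).
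\end{align*}
We call $\lambda$ \defn{admissible} for $S$ if $B_2(S)\sqsubseteq A_3(\lambda)$.

\begin{lemma}\label{lem:build}
For every selection $S$, an admissible $\lambda$ can be computed in polynomial time. For every admissible $\lambda$ there is a run
\[
\rho(S,\lambda)\colon\quad F_\varphi\to A_1(S)\twoheadrightarrow B_1(S)\to A_2(S)\twoheadrightarrow B_2(S)\to A_3(\lambda)\twoheadrightarrow\un,
\]
where $\to$ is a tightening and $\twoheadrightarrow$ is a sequence of firings, in an order independent of $S$ and $\lambda$.
\end{lemma}
\begin{proof}
The order of $P^j\parr R^j$ consists of $T_1<y_3$, $T_2<y_3$ and $\bar k_1<T_3$. These pairs are present in $A_1(S)$, so $F_\varphi\sqsubseteq A_1(S)$. Firing all $k_1$ gives $B_1(S)$. In $B_1(S)$ the cells $y_0$ and $\bar y_0$ are minimal, and the cells $\bar k_2$ and $\bar k_3$ are comparable only with the cells $\bar y_0$. Hence $B_1(S)\sqsubseteq A_2(S)$. Firing all $y_0$, $k_2$ and $k_3$ gives $B_2(S)$. In $A_3(\lambda)$ all remaining atoms can be fired.

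It remains to find $\lambda$. Say that $x^j_r$ and $y^j_r$ have index $i$ if $(j,r)$ is an occurrence of $v_i$. Every pair in the order of $B_2(S)$ strictly increases the index, except for the pairs inside some $W_i$ and the pairs $x^j_r<y^j_r$ with $(j,r)\in S$. So we sort the atoms by index. If $S$ contains no negative occurrence of $v_i$, we list the atoms of index $i$ in the block order $\mathsf Y_i^-,\mathsf X_i^+,\mathsf Y_i^+,\mathsf X_i^-$. Otherwise $S$ contains no positive occurrence of $v_i$, and we use $\mathsf Y_i^+,\mathsf X_i^-,\mathsf Y_i^-,\mathsf X_i^+$. In both cases all the exceptional pairs are respected.
\end{proof}

For a solution $\sigma$, let $\rho_\sigma$ be the run $\rho(S_\sigma,\lambda)$ for the $\lambda$ just constructed, and let $\Phi_\sigma$ be the resulting proof of $F_\varphi$. It is computable in polynomial time from $\varphi$ and $\sigma$. This brings us to the first main result.

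\begin{theorem}\label{thm:np}
The formula $F_\varphi$ is provable in $\BV$ if and only if $\varphi$ is satisfiable. Correctness of atomic flows in $\BV$ is $\NP$-complete, and it remains so for flows that are proof nets of pomset logic.
\end{theorem}
\begin{proof}
The equivalence follows from Lemmas~\ref{lem:extract} and~\ref{lem:build}. Together with Proposition~\ref{prop:pomset}, it gives the hardness claims. Correctness is in $\NP$ because provability is~\cite{Kah}.
\end{proof}

The criteria of Danos and Regnier~\cite{DR} and of Retor\'e~\cite{Ret} declare a linking correct if it has no \emph{obstruction}, such as a bad switching or a bad cycle.

\begin{corollary}
Unless $\NP=\coNP$, correctness in $\BV$ is not characterized by the absence of obstructions that have polynomial size and can be recognized in polynomial time.
\end{corollary}
\begin{proof}
Such a characterization would put correctness in $\coNP$.
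\end{proof}

\section{When are Two Proofs Equal?}\label{sec:equal}

A \defn{$\BV$-category}~\cite{BPS,HW} is a $*$-autonomous category with a further monoidal structure $\seq$, in which the three units are identified and which has, among other data, a natural transformation
\[
q_{ABCD}\colon(A\parr B)\seq(C\parr D)\to(A\seq C)\parr(B\seq D).
\]
The full definition is in~\cite[Appendix~B]{ASZ}. In this section we only need the following axioms, in which the isomorphisms for $\equiv$ are suppressed.
\begin{enumerate}
\item[(Q1)] $q\circ(q\seq\id)=q\circ(\id\seq q)$ and $(q\parr\id)\circ q=(\id\parr q)\circ q$.
\item[(Q2)] $q$ commutes with the symmetry of $\parr$.
\item[(Q3)] $q_{ABCD}$ is the identity if one of the pairs $(A,B)$, $(C,D)$, $(A,C)$, $(B,D)$ is $(\un,\un)$.
\end{enumerate}
Once objects are chosen for the atoms, a derivation $\Phi$ denotes a morphism $\sem\Phi$, as in~\cite[Section~6]{ASZ}. The rule $\qd$ denotes $q$, and $\aid$ and $\sw$ denote the usual maps of a $*$-autonomous category. We write $\Phi\simeq\Psi$ if $\sem\Phi=\sem\Psi$ in every $\BV$-category and for every choice of objects. Deciding $\simeq$ is the \defn{word problem} for $\BV$-categories.

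The next lemma is the coherence property of the \emph{physical duoidal categories} of Shapiro and Spivak~\cite{SS}. We give a direct proof in Appendix~\ref{app:coherence}.

\begin{lemma}\label{lem:coherence}
If $\Phi$ and $\Psi$ are derivations between the same two expressions that use only $\qd$ and $\equiv$, then $\Phi\simeq\Psi$.
\end{lemma}

\begin{definition}
Let $\approx$ be the least equivalence relation on runs that is compatible with concatenation and satisfies the following.
\begin{enumerate}
\item[(E1)] The tightening $X\to X$ is equivalent to the empty run, and two consecutive tightenings $X\to X'\to X''$ are equivalent to $X\to X''$.
\item[(E2)] If $X\sqsubseteq X'$ and the same atom can be fired in $X$ and $X'$, with results $Y$ and $Y'$, then $(X\to X'\to Y')\approx(X\to Y\to Y')$.
\item[(E3)] If two different atoms can be fired in $X$, then the two orders of firing them are equivalent.
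\end{enumerate}
\end{definition}

In (E2), the contexts of the two firings satisfy $E[\ ]\sqsubseteq E'[\ ]$ when the hole is read as a letter. So $Y\to Y'$ is indeed a tightening.

\begin{lemma}\label{lem:sound}
If $\rho\approx\rho'$, then $\Phi_\rho\simeq\Phi_{\rho'}$.
\end{lemma}
\begin{proof}
For (E1) this is Lemma~\ref{lem:coherence}. For (E2), the same lemma lets us take both tightenings to be instances of one derivation from $E'[\ ]$ to $E[\ ]$. Its interpretation is natural in the hole, which gives the equation. For (E3) we use that $\parr$ and $\seq$ are bifunctors.
\end{proof}

The \defn{solution graph} of $\varphi$ has the solutions as vertices, two of them being adjacent if they differ in exactly one variable.

\begin{proposition}\label{prop:connected}
Two solutions $\sigma$ and $\tau$ are connected in the solution graph if and only if $\rho_\sigma\approx\rho_\tau$.
\end{proposition}
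\begin{proof}
We prove the left-to-right implication in three steps.

First, up to $\approx$ the run $\rho(S,\lambda)$ does not depend on $\lambda$. The admissible orders are the linear extensions of one partial order, so they are connected by swaps of neighbours. Let $\lambda$ and $\lambda'$ be admissible and differ by swapping the neighbours $t$ and $t'$. Let $Y$ be obtained from $A_3(\lambda)$ by replacing $(t\parr\bar t)\seq(t'\parr\bar t')$ with $t\parr\bar t\parr t'\parr\bar t'$. The order of $Y$ is the intersection of those of $A_3(\lambda)$ and $A_3(\lambda')$, so $B_2(S)\sqsubseteq Y$. By (E1) and repeated use of (E2), the run $B_2(S)\to A_3(\lambda)\twoheadrightarrow\un$ is equivalent to $B_2(S)\to Y\twoheadrightarrow\un$. The same holds for $\lambda'$.

Second, let $S\subseteq S'$ be selections and let $\lambda$ be admissible for $S'$. Then $\lambda$ is admissible for $S$, and there is a tightening from each state of $\rho(S,\lambda)$ to the corresponding state of $\rho(S',\lambda)$. These tightenings form a ladder whose first and last rungs are trivial and whose squares commute by (E1) or (E2). Hence $\rho(S,\lambda)\approx\rho(S',\lambda)$.

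Third, let $\sigma$ and $\tau$ be solutions that differ only in $v_i$. Each clause has at most one occurrence of $v_i$, which is false under $\sigma$ or under $\tau$. So each clause has an occurrence of another variable that is true under both. Hence $S_\sigma\cap S_\tau$ is a selection, and the first two steps give $\rho_\sigma\approx\rho_\tau$.

For the converse, let $\rho$ be any run from $F_\varphi$ to $\un$, and write $\Sel(\rho)$ for $\Sel(\Phi_\rho)$. By Lemma~\ref{lem:extract} this is a selection. So $\Cube(\Sel(\rho))$ lies in a unique connected component $\gamma(\rho)$ of the solution graph. We show that $\gamma$ is invariant under $\approx$.

For a state $X$, read as a formula, let $\Sel(X)$ be the set of all $(j,r)$ such that $u\seq v$ holds in $X$ for a literal $u$ of $x^j_r$ and a literal $v$ of $y^j_r$. Each line of $\Phi_\rho$ has the same $x$- and $y$-literals as some state of $\rho$ that is equivalent to it or lies above it. So by (W1), $\Sel(\rho)$ is the union of the sets $\Sel(X)$ over the states $X$ of $\rho$. A tightening can only enlarge $\Sel(X)$, and a firing can only shrink it. Therefore (E1) and (E3) leave $\Sel(\rho)$ unchanged. In (E2) we have $\Sel(Y)\subseteq\Sel(Y')$, so the selection of the run through $Y$ is contained in that of the run through $X'$. Comparable selections have nested cubes, and hence $\gamma$ is unchanged in all three cases.

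Finally, the state $B_2(S_\sigma)$ shows that $S_\sigma\subseteq\Sel(\rho_\sigma)$. Since $\sigma\in\Cube(S_\sigma)$, it follows that $\gamma(\rho_\sigma)$ is the component of $\sigma$. The same holds for $\tau$.
\end{proof}

\section{A Separating Model}\label{sec:model}

We now prove the converse of Lemma~\ref{lem:sound}. This needs an argument, because an equation between two runs could be derived by a detour through morphisms that are not runs, for instance through cuts. We exclude this by embedding the runs in a $\BV$-category.

Following~\cite{SS}, call a category \defn{physical duoidal} if it has a symmetric monoidal structure $\otimes$ and a monoidal structure $\seq$ with a common unit $\un$, together with a natural \emph{interchange}
\[
w\colon(A\seq C)\otimes(B\seq D)\to(A\otimes B)\seq(C\otimes D)
\]
that satisfies (Q1)--(Q3) in the opposite category, with $\otimes$ in place of $\parr$. We use two known constructions. A posetal combination of this kind was used by Atkey and Kokke~\cite{AK} to prove cut elimination.

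The first is Day convolution~\cite{Day,BS}. If $\mathbf D$ is a small physical duoidal category, then its category of presheaves, with the two convolution products, is physical duoidal, complete, and closed for $\otimes$. The Yoneda embedding $X\mapsto\widehat X$ is faithful and preserves both monoidal structures, the symmetry and the interchange, up to coherent isomorphism. (The axioms lift because the convolution products preserve colimits in each variable, so they can be checked on representables.)

The second is the Chu construction~\cite{Barr}. Let $\mathbf E$ be a physical duoidal category that has pullbacks and is closed for $\otimes$, with internal hom $[-,-]$. An object $A$ of $\Chu(\mathbf E,\un)$ is a triple $(A^+,A^-,A^+\otimes A^-\to\un)$. A morphism $f\colon A\to B$ is a pair $f^+\colon A^+\to B^+$ and $f^-\colon B^-\to A^-$ compatible with the pairings. Negation exchanges the two components, we have $(A\otimes B)^+=A^+\otimes B^+$, and $(A\otimes B)^-$ is the pullback of
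\begin{equation}\label{eq:pullback}
[A^+,B^-]\longrightarrow[A^+\otimes B^+,\un]\longleftarrow[B^+,A^-].
\end{equation}
Hefford and Wilson~\cite[Theorems~3 and~4]{HW} prove that $\Chu(\mathbf E,\un)$ is a $\BV$-category, with $\seq$ defined componentwise. By construction, the contravariant functor $A\mapsto A^-$ sends the monoidal structures $\parr$ and $\seq$ to the structures $\otimes$ and $\seq$ of $\mathbf E$, and it sends $q$ to $w$.

We apply these constructions to a category of runs, which is related to the free physical duoidal categories of~\cite{SS,Rom}. Let $\Run$ have the states as objects and the runs modulo $\approx$ as morphisms. We add one more object $0$, which has exactly one morphism to every object and none from any state. For states $X,Y$ with no literal in common, define $X\otimes Y$ to be the state $X\parr Y$, and $X\seq Y$ to be the state $X\seq Y$. In all other cases both products are $0$.

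\begin{lemma}\label{lem:run}
The category $\Run$ is physical duoidal.
\end{lemma}
\begin{proof}
Steps never add literals. So if $X$ and $Y$ have no literal in common, a run from $X$ can be performed inside $X\otimes Y$, $X\seq Y$ or $Y\seq X$, and this respects $\approx$. A step in one factor commutes with a step in the other: by (E1) for two tightenings, by (E2) for a tightening and a firing, and by (E3) for two firings. Diagrams with source $0$ commute trivially. Hence both products are bifunctors. They are strictly associative with unit $\un$, and $\otimes$ is strictly commutative. The source of $w$ is $0$ exactly if its target is. Otherwise we take $w$ to be the evident tightening. It is natural by (E1) and (E2). The axioms are diagrams of tightenings, so they commute by (E1).
\end{proof}

\begin{proposition}\label{prop:model}
There is a $\BV$-category and a choice of objects for the atoms such that, for all runs $\rho,\rho'$ from $F_\varphi$ to $\un$, the equation $\sem{\Phi_\rho}=\sem{\Phi_{\rho'}}$ implies $\rho\approx\rho'$.
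\end{proposition}
\begin{proof}
Let $\mathbf E$ be the category of presheaves on $\Run$, and take $\Chu(\mathbf E,\un)$. For an $x$- or $y$-atom $t$, and for $k=k^j_r$, let
\[
\sem t=\bigl(\,\widehat{\bar t},\ \widehat t,\ \widehat{f_t}\,\bigr)
\qquad\text{and}\qquad
\sem k=\bigl(\,\widehat{\bar k},\ [\widehat{\bar k},\un],\ \mathrm{ev}\bigr),
\]
where $f_t\colon t\parr\bar t\to\un$ is the firing of $t$.

We define a morphism $\theta_c\colon\widehat c\to\sem c^-$ for every cell $c$. If $c$ is a literal, then $\sem c^-=\widehat c$, and $\theta_c$ is the identity. Otherwise $c=T=M\otimes k$, and $\sem M^-\cong\widehat M$. For $A=\sem M$ and $B=\sem k$, the left arrow of~\eqref{eq:pullback} is invertible, because $B^-=[B^+,\un]$. So the other projection of the pullback identifies $\sem T^-$ with $[\widehat{\bar k},\widehat M]$. Let $\theta_T$ be the transpose of $\widehat{f_k}\colon\widehat T\otimes\widehat{\bar k}\to\widehat M$, where $f_k$ is the firing of $k$. Using the two products, we extend this to $\theta_X\colon\widehat X\to\sem X^-$ for every state $X$.

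We claim that every run $\rho$ from $X$ to $Y$ satisfies
\begin{equation}\label{eq:theta}
\sem{\Phi_\rho}^-\circ\theta_X=\theta_Y\circ\widehat\rho .
\end{equation}
It suffices to consider single steps, and for firings the empty context.
\begin{itemize}
\item For a tightening, $\sem{\Phi_\rho}^-$ is a composite of interchanges and monoidal isomorphisms, evaluated at the objects $\sem c^-$. The same composite at the objects $\widehat c$ is $\widehat\rho$, by (E1). So \eqref{eq:theta} holds by naturality.
\item For the firing of $t$, the negative component of $\sem\aid$ is the pairing of $\sem t$, which is $\widehat{f_t}$.
\item For the firing of $k$, the derivation~\eqref{eq:unlock} denotes the transpose of the identity of $\sem M\otimes\sem k$, as in any $*$-autonomous category. Its negative component is the evaluation $[\widehat{\bar k},\widehat M]\otimes\widehat{\bar k}\to\widehat M$. Precomposing with $\theta_T\otimes\id$ gives $\widehat{f_k}$.
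\end{itemize}
For $Y=\un$, the map $\theta_Y$ is the identity, so by~\eqref{eq:theta} the morphism $\sem{\Phi_\rho}$ determines $\widehat\rho$. Since the Yoneda embedding is faithful, it determines $\rho$ up to $\approx$.
\end{proof}

\begin{theorem}\label{thm:pspace}
We have $\Phi_\sigma\simeq\Phi_\tau$ if and only if $\sigma$ and $\tau$ are connected in the solution graph of $\varphi$. The word problem for $\BV$-categories is $\PSPACE$-hard, even for two cut-free proofs with the same atomic flow.
\end{theorem}
\begin{proof}
The equivalence follows from Lemma~\ref{lem:sound} and Propositions~\ref{prop:connected} and~\ref{prop:model}. It is $\PSPACE$-complete to decide whether two given solutions of a 3-CNF are connected~\cite{GKMP}. Our convention on clauses is harmless here. Tautological clauses can be dropped. A clause $C$ with too few variables can be replaced by $(C\lor z)\land(C\lor\lnot z)$ with $z$ fresh, which takes the product of the solution graph with an edge. The proofs $\Phi_\sigma$ and $\Phi_\tau$ are computable in polynomial time, and they have the same flow because $F_\varphi$ is balanced.
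\end{proof}

\section{Can BV Have Proof Nets?}\label{sec:nonets}

Theorem~\ref{thm:np} concerns atomic flows, and Theorem~\ref{thm:pspace} concerns nets that would capture $\simeq$ exactly. One could still hope for nets in between, with enough structure to be sequentialized but not enough to decide $\simeq$. To cover these as well, we ask very little of a notion of proof net.

\begin{definition}
An \defn{efficient net system} for $\BV$ is a function $\net$ from proofs to strings such that
\begin{enumerate}
\item $\Phi\simeq\Psi$ implies $\net(\Phi)=\net(\Psi)$;
\item $\net$ is computable in polynomial time;
\item some polynomial-time algorithm, given a formula $A$ and the string $\net(\Phi)$ for a proof $\Phi$ of $A$, returns a proof of $A$.
\end{enumerate}
\end{definition}

We do not require a correctness test, or that the returned proof be related to $\Phi$. The usual proof nets for $\MLL$ with mix~\cite{FR} have the three analogous properties. If $\Ptime=\NP$, then atomic flows are an efficient net system, because $\simeq$ preserves flows (interpret the proofs in finite-dimensional vector spaces). So a negative result needs some hypothesis from complexity theory.

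\begin{lemma}\label{lem:or}
From two 3-CNFs $\varphi$ and $\psi$ on disjoint variables, one can compute in polynomial time a 3-CNF $\chi$ with a distinguished variable $e$ such that the following hold.
\begin{enumerate}
\item A solution of $\chi$ satisfies $\varphi$ if $e=0$, and it satisfies $\psi$ if $e=1$.
\item A solution of $\varphi$ or of $\psi$ can be extended in polynomial time to a solution of $\chi$.
\item If $\varphi$ and $\psi$ are both satisfiable, then the solution graph of $\chi$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each clause $l_1\lor l_2\lor l_3$ of $\varphi$ by $(l_1\lor l_2\lor z)\land(\lnot z\lor l_3\lor e)$, with a fresh $z$ for each clause. Do the same for $\psi$, with $\lnot e$ in place of $e$. The first two claims are immediate.

Let $\mathcal A_b$ be the set of assignments to the variables of $\varphi$ and its new variables $z$ that satisfy the clauses coming from $\varphi$ when $e=b$. Then $\mathcal A_0\subseteq\mathcal A_1$. Moreover $\mathcal A_1$ is connected: we can set the variables $z$ to $1$ one at a time, after which the others are unconstrained. Define $\mathcal B_b$ in the same way for $\psi$, so that $\mathcal B_1\subseteq\mathcal B_0$ and $\mathcal B_0$ is connected. The solutions of $\chi$ are the triples $(\alpha,\beta,b)$ with $\alpha\in\mathcal A_b$ and $\beta\in\mathcal B_b$. Any solution $(\alpha,\beta,0)$ is connected to any solution $(\alpha',\beta',1)$, through $(\alpha,\beta',0)$ and $(\alpha,\beta',1)$. If solutions of both kinds exist, the whole graph is therefore connected.
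\end{proof}

The last step is a tournament argument of Ko~\cite{Ko}. It was applied to the computation of unique solutions in~\cite{HNOS}.

\begin{theorem}\label{thm:nonets}
If $\BV$ has an efficient net system, then $\NP\subseteq\Ptime/\mathrm{poly}$, and the polynomial hierarchy collapses to its second level.
\end{theorem}
\begin{proof}
Take two distinct 3-CNFs of the same bit length. Call them $\varphi$ and $\psi$ in lexicographic order, rename their variables apart, and form $\chi$ as in Lemma~\ref{lem:or}. Given a solution of either of them, consider the following polynomial-time procedure. Extend the solution to a solution $\sigma$ of $\chi$, compute the proof $\Phi_\sigma$ of $F_\chi$, and compute $\net(\Phi_\sigma)$. Turn this string back into a proof of $F_\chi$, and extract a solution $\sigma^*$ of $\chi$ by Lemma~\ref{lem:extract}.

If $\varphi$ and $\psi$ are both satisfiable, the solution graph of $\chi$ is connected. By Proposition~\ref{prop:connected} and Lemma~\ref{lem:sound}, the string $\net(\Phi_\sigma)$ then does not depend on $\sigma$, and hence neither does $\sigma^*$. Declare $\varphi$ the \emph{winner} if $\sigma^*(e)=0$, and $\psi$ the winner otherwise. From any solution of the loser, the procedure computes a solution of the winner.

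This defines a tournament on the satisfiable 3-CNFs of length $\ell$, of which there are at most $2^\ell$. Every nonempty tournament has a player who loses at least half of its matches. Choose such a player, remove it together with all players who beat it, and repeat. After at most $\ell+1$ rounds nobody is left. Let $H_\ell$ be the set of chosen players. Every satisfiable 3-CNF of length $\ell$ belongs to $H_\ell$ or beats one of its members.

The advice for length $\ell$ is $H_\ell$ together with one solution for each member. We accept an input if it belongs to $H_\ell$, or if the procedure, applied to the input and some member of $H_\ell$ with its stored solution, produces a solution of the input. This takes polynomial time and accepts exactly the satisfiable inputs. Hence $\NP\subseteq\Ptime/\mathrm{poly}$, and the collapse is the Karp--Lipton theorem~\cite{KL}.
\end{proof}

\section{Conclusion and Future Work}

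We have encoded 3-CNFs as balanced formulas of $\BV$ in such a way that provability is satisfiability, and categorical equality of the associated proofs is connectivity of solutions. Under standard assumptions, this rules out an efficient correctness criterion for atomic flows, an efficient coherence theorem for $\BV$-categories, and efficient net systems of any kind. We close with three questions.

\paragraph{Relation to Pomset Logic.}
Correctness is $\NP$-complete in $\BV$ and $\coNP$-complete in pomset logic~\cite{NS}. The formulas $F_\varphi$ pass the pomset criterion for a simple reason: they have no alternating cycles, with or without chords. Is there a logic between the two that admits cut elimination and has a polynomial-time correctness criterion? Unless $\Ptime=\NP$, it must prove $F_\varphi$ for some unsatisfiable $\varphi$.

\paragraph{Further Coherence Laws.}
It is suggested in~\cite{ASZ} that the definition of $\BV$-category may need more axioms. The proof of Theorem~\ref{thm:pspace} applies to every class of $\BV$-categories that contains the categories $\Chu(\mathbf E,\un)$. So, unless $\Ptime=\PSPACE$, axioms that make the word problem tractable must fail in some of these models. Theorem~\ref{thm:nonets} is unaffected by any further axioms. Are there natural axioms with a tractable word problem that avoid the functor into a compact closed category assumed in~\cite{ASZ}?

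\paragraph{Upper Bounds.}
For the word problem we have proved only the lower bound. Membership in $\PSPACE$ would follow from a presentation of $\simeq$ by efficiently checkable moves on proofs of polynomial size. Lemma~\ref{lem:sound} and Proposition~\ref{prop:model} give such a presentation for the runs from $F_\varphi$ to $\un$, and we have not treated arbitrary proofs.

\appendix
\section{Proof of Lemmas~\ref{lem:sp} and~\ref{lem:coherence}}\label{app:coherence}

In this appendix, derivations are between expressions and use only $\qd$ and $\equiv$. We write $g\colon E'\to E$ for a derivation with premise $E'$ and conclusion $E$. This implies $E\sqsubseteq E'$. Equations between derivations are meant up to $\simeq$. By naturality and Mac~Lane's coherence theorems for the two monoidal structures, any two derivations between the same expressions that use only $\equiv$ are equal. So we suppress such steps.

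For a set $L$ of letters, let $E|_L$ be the result of replacing all other letters by $\un$. Doing so in every line of $g$ gives a derivation $g|_L$.

\paragraph{Splitting an expression.}
Let $L$ be downward closed in the order of $E$, and let $U$ be its complement. We define $c_E\colon E|_L\seq E|_U\to E$ by induction on $E$.
\begin{itemize}
\item If $E$ is a letter or $\un$, then $c_E$ is the identity.
\item If $E=A\parr B$, then $c_E=(c_A\parr c_B)\circ q$.
\item If $E=A\seq B$, then $L$ contains no letter of $B$ or $U$ contains no letter of $A$. We let $c_E=c_A\seq\id$ in the first case and $c_E=\id\seq c_B$ in the second.
\end{itemize}
By (Q3), $c_E$ is the identity if all letters of $E$ lie in $L$, or all lie in $U$. So the last two cases agree when both apply. By the second equation of (Q1), together with (Q2) and (Q3), the derivation $c_E$ depends only on the $\equiv$-class of $E$.

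We claim that for $g\colon E'\to E$ and $L$ downward closed in $E'$, and hence in $E$, we have
\begin{equation}\label{eq:split}
g\circ c_{E'}=c_E\circ(g|_L\seq g|_U).
\end{equation}
It suffices to treat one instance of $\qd$ in a context, and we use induction on the context. If its main connective is $\parr$, we use the induction hypothesis and naturality of $q$. If it is $\seq$, then either $g$ and $c_{E'}$ act on the same factor, and we use the induction hypothesis, or they act on different factors, and they commute. For the empty context, let $E'=(A\parr B)\seq(C\parr D)$. Suppose that $L$ contains no letter of $C\parr D$; the other case is symmetric. Then $g|_L$ is the identity by (Q3). Put $h=(c_A\seq\id)\parr(c_B\seq\id)$. By naturality of $q$, the two sides of~\eqref{eq:split} are $h\circ q\circ(q\seq\id)$ and $h\circ q\circ(\id\seq q)$. They agree by (Q1).

\paragraph{Existence and uniqueness.}
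Let $E\sqsubseteq E'$. We show by induction on the number of letters that there is a derivation $g\colon E'\to E$, and only one up to $\simeq$. If there is at most one letter, then $E\equiv E'$, and every instance of $q$ is the identity by (Q3). Otherwise $E'\equiv A\seq B$ or $E'\equiv A\parr B$, where $A$ and $B$ have nonempty sets of letters $L$ and $U$. Note that $E|_L\sqsubseteq A$ and $E|_U\sqsubseteq B$.

If $E'\equiv A\seq B$, then $L$ is downward closed and $c_{E'}$ is the identity. By~\eqref{eq:split}, every $g$ equals $c_E\circ(g|_L\seq g|_U)$. By induction this determines $g$, and the same formula constructs a derivation.

If $E'\equiv A\parr B$, then every expression $H\sqsubseteq E'$ satisfies $H\equiv H|_L\parr H|_U$. Consider an instance of $\qd$ in $g$. If one of the two factors of its premise has no letters, then it is the identity by (Q3), and so are its restrictions. Otherwise the order of its premise is connected, so its letters all lie in $L$ or all lie in $U$. Hence $g=g|_L\parr g|_U$. Again this determines $g$ by induction and also constructs a derivation.

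The construction makes linearly many recursive calls, and each $c_E$ has linearly many instances of $\qd$. So it runs in polynomial time. \qed

\end{document}
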